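\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Explosive Percolation: A Sharp Criterion for a Random Number of Choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Achlioptas processes are continuous when the number of candidate edges is fixed, and they can be discontinuous when this number diverges with the size of the network. In this paper we find where the order of the transition changes between these two cases. We let the number $r$ of candidates be drawn afresh in each step, from a law that does not depend on the system size. We prove that some rule has a discontinuous transition if and only if
\[
\sum_{k\ge1}\frac{1}{k\,\E\min(r,k)}<\infty .
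\]
If the series diverges, every rule is continuous at all times. If it converges, there is a rule for which a single edge produces a macroscopic jump. With a large enough fixed number of extra candidates, the Smallest Distinct Components rule is explosive exactly under this condition. The product rule then jumps from $0$ to $1$ whenever $r$ has a power-law tail $\PP(r\ge x)\sim cx^{-\alpha}$ with $\alpha<1$, while it is continuous for $\alpha\ge1$.
\end{abstract}

\section{Introduction}

Percolation describes how large-scale connectivity arises when links are added to a system one at a time \cite{SA}. While the links are few, all clusters are small. Past a threshold, one cluster holds a positive fraction of the nodes, and this fraction is the order parameter. The transition is called continuous when the order parameter rises from zero without a gap, and first-order when it jumps. The random network of Erd\H{o}s and R\'enyi \cite{ER} is the standard example of the first kind.

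It was therefore unexpected when Achlioptas, D'Souza and Spencer \cite{ADS} reported that choosing between two random edges is enough to make the transition ``explosive''. Riordan and Warnke \cite{RWS,RW} later proved that no rule with a fixed number of choices has a true jump. They also showed that a jump is possible when the number of choices grows with the network. These two facts are the central rigorous conclusions of the review of Bastas, Giazitzidis, Maragakis and Kosmidis \cite{BGMK}. That review asks for a safe way of telling the two orders apart, and for simple models in which exact results can be obtained.

Between these two regimes lie the processes whose number of choices has a fixed law but is unbounded. Here we give a necessary and sufficient condition for such a process to admit an explosive rule. We restrict ourselves to undirected networks in which any two nodes may be linked. All results are proved, and no simulations are used.

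\section{What is an Achlioptas process with a random number of choices}

We start from $N$ isolated nodes and fix a random variable $r$ with values in $\{1,2,\dots\}$, whose law does not depend on $N$. In each step an independent copy of $r$ is drawn, and that many ordered pairs of nodes are offered. All the offered nodes are independent and uniform. A pair is \emph{crossing} if its ends lie in different clusters, and its \emph{product} is the product of the two cluster sizes.

A \emph{rule} then adds one edge between two offered nodes. We require only that this edge be crossing whenever all the offered pairs are crossing. The rule may use the offer, the history, the value of $N$ and extra randomness. It is an \emph{Achlioptas rule} if the added edge is always one of the offered pairs. Loops and repeated edges are allowed, and they do not change the clusters. Two rules are of special interest.
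\begin{itemize}
\item The \emph{product rule} \cite{ADS} adds an offered crossing pair with the smallest product.
\item The \emph{Smallest Distinct Components} (SDC) rule \cite{RWS} joins the two smallest distinct clusters that contain offered nodes.
\end{itemize}
Ties are broken arbitrarily. If the prescription cannot be followed, the first pair is added.

Let $C(m)$ be the size of the largest cluster after $m$ steps, and let $t=m/N$ be the time. We write ``whp'' for ``with probability tending to $1$ as $N\to\infty$''. The process \emph{jumps from $0$ to at least $\theta$ at $t_c$} if, for every $\delta>0$, whp $C(\lfloor tN\rfloor)\le\delta N$ for each fixed $t<t_c$, and whp $C(\lfloor tN\rfloor)\ge(\theta-\delta)N$ for each fixed $t>t_c$.

The \emph{density} of a set of ordered pairs is its cardinality divided by $N^2$. For a set of density $x$, all the offered pairs belong to it with probability $\varphi(x)$, and at least one does with probability $\psi(x)$, where
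\[
\varphi(x)=\E\,x^r,\qquad \psi(x)=1-\varphi(1-x).
\]
The function $\psi$ is increasing and concave, and
\begin{equation}\label{psi}
(1-e^{-1})\,\E\min(rx,1)\le\psi(x)\le\E\min(rx,1).
\end{equation}
Put $I(x)=\int_0^x du/\psi(u)$. Since $\psi$ is increasing,
\begin{equation}\label{dyadic}
I(x)\le\sum_{j\ge0}\frac{2^{-j}x}{\psi(2^{-j}x)}\le 2I(x).
\end{equation}
By (\ref{psi}) and the substitution $u=1/k$, the integral $I(1)$ is finite exactly when
\begin{equation}\label{crit}
\sum_{k\ge1}\frac1{k\,\E\min(r,k)}<\infty .
\end{equation}

\subsection{Earlier Results}

The continuity of the transition for a representative two-choice model was first argued by da Costa \emph{et al.} \cite{dC}. In \cite{RWS,RW} it was proved for every rule that samples a bounded number of nodes. The proof combines two observations. First, a positive mass of clusters of size at least $k$ forms a giant cluster in time $O(1/k)$. This is the ``powder keg'' of Friedman and Landsberg \cite{FL}. Second, a positive fraction of the clusters of size about $k$ survives for such a time. Section~\ref{cont} follows this scheme of Riordan and Warnke. What has to be decided is for which laws of $r$ the second observation remains true, and whether its failure can be turned into a jump.

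The known discontinuous examples go beyond a fixed amount of choice. In \cite{RWS}, the SDC rule samples a number of nodes that tends to infinity with $N$. Waagen and D'Souza \cite{WD} obtain a jump from a rule based on degrees, again with a diverging number of choices. For the product rule, Cho \emph{et al.} \cite{Cho} argue for a discontinuity when the number of choices grows faster than $\ln N$. In the half-restricted process of Panagiotou \emph{et al.} \cite{PSST}, one end of each edge is drawn from the nodes in the smallest clusters of the whole network. Further models are surveyed in \cite{BGMK,DGNA}. We are not aware of an earlier explosive example in which the number of choices is finite and has a fixed law, or of a criterion for such laws.

\section{The criterion and related models}

Our main result is that (\ref{crit}) decides whether explosive percolation is possible.

\begin{theorem}\label{main}
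\textup{(a)} Suppose that the series in (\ref{crit}) diverges. For every $\varepsilon>0$ there is $\delta>0$ such that, for every rule, whp
\[
C(m+\lfloor\delta N\rfloor)-C(m)\le\varepsilon N\qquad\text{for all }m\ge0 .
\]

\textup{(b)} Suppose that the series converges. There are constants $t_c<1/2$ and $\theta>0$ and an Achlioptas rule which jumps from $0$ to at least $\theta$ at $t_c$. Moreover, for every $\varepsilon>0$ there is $\delta>0$ such that, for large $N$ and with probability at least $1-\varepsilon$, a single step within $O(\log N)$ steps of $t_cN$ increases $C$ by at least $\delta N$.
\end{theorem}

For constant $r$, part (a) is the continuity theorem for Achlioptas rules of \cite{RW}. It now covers every law with a finite mean, and also some with an infinite mean, such as $\PP(r\ge x)\sim c/x$. Part (b) applies as soon as $\PP(r\ge x)\sim c(\ln x)^{\gamma}/x$ with $\gamma>0$. It holds even if $\PP(r=1)$ is very close to $1$, so that almost no step offers any choice. The jump is strong in the sense of Nagler \emph{et al.} \cite{NLT}, since one edge has a macroscopic effect.

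The rule in part (b) is designed for the purpose. The next result shows that the standard rules also become explosive. Let $\chi$ be the susceptibility, i.e.\ the mean size of the cluster of a uniform node. We add $s$ further candidates to every step, which does not affect the convergence of (\ref{crit}).

\begin{theorem}\label{natural}
Let the number of choices be $r+s$, where $s$ is a constant. Consider either
\begin{itemize}
\item[\textup{(a)}] the SDC rule, with $r$ satisfying (\ref{crit}), or
\item[\textup{(b)}] the product rule, with $\PP(r\ge x)\ge cx^{-\alpha}$ for all $x\ge1$, where $c>0$ and $0<\alpha<1$.
\end{itemize}
If $s$ is large enough, the process jumps from $0$ to $1$ at $t_c=1$. For each $t<1$, whp
\[
\frac{1-o(1)}{1-t}\le\chi(\lfloor tN\rfloor)\le\frac{256}{1-t}.
\]
\end{theorem}

The following picture is only a guide to the proofs. If the clusters of size about $k$ cover a fraction $x$ of the nodes, a rule can remove them at a rate of order $-dx/dt\approx k\psi(x)$, and no faster. When $I(1)=\infty$, some mass is left behind at every scale, and this excludes a jump. When $I(1)<\infty$, the scale $k$ can be emptied in a time of order $1/k$. These times are summable over $k=2^j$, so a powder keg can be completed in finite time.

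The same integral is the classical Dynkin--Harris test for branching processes \cite[Ch.~V]{Harris}. Condition (\ref{crit}) holds exactly when a population in which each individual gives birth to $r$ children at rate one becomes infinite in finite time.

\section{Theoretical Results}

We write $V_k(m)$ for the number of nodes in clusters of size at least $k$ after $m$ steps. One edge increases $V_k$ by less than $2k$.

\subsection{Continuity when the series diverges}\label{cont}

The first lemma holds for every law of $r$. In both lemmas $k$ is fixed, $N$ is large, and $c>0$ does not depend on $N$, $m$ or the rule.

\begin{lemma}\label{keg}
Let $0<\delta<1$ and $A=2/\varphi(\delta^2)$. Given the first $m$ steps, with probability at least $1-e^{-cN}$,
\[
C(m+\lfloor AN/k\rfloor)\ge V_k(m)-\delta N .
\]
\end{lemma}

\begin{proof}
Let $W$ be the union of the clusters of size at least $k$ after step $m$. We may assume that $|W|>\delta N$. While $C<|W|-\delta N$, the crossing pairs inside $W$ have density at least $\delta^2$. With probability at least $\varphi(\delta^2)$ all the offered pairs are of this kind, and then the rule must merge two clusters that meet $W$. This can happen fewer than $N/k$ times. A Chernoff bound completes the proof.
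\end{proof}

\begin{lemma}\label{survive}
Suppose that $I(1)=\infty$. For $0<\delta\le1/4$ and an integer $B\ge2$ there is $\beta>0$, independent of $k$, with the following property. If the clusters with sizes in $[k,Bk)$ cover at least $\delta N$ nodes after step $m$, then with conditional probability at least $1-e^{-cN}$ such clusters cover at least $\beta N$ nodes during the next $N/k$ steps.
\end{lemma}

\begin{proof}
Put $x_j=4\delta2^{-j}$ and $n_j=x_jN/(4Bk)$. By (\ref{dyadic}) we can choose $J$ with
\[
\sum_{j<J}\frac{x_j}{\psi(x_j)}>40B .
\]
Mark $\lceil n_0\rceil$ clusters with sizes in $[k,Bk)$, and remove a mark when an added edge touches its cluster. A step removes at most two marks.

Let $j<J$. While at most $n_j+1$ marks remain, the pairs that touch a marked cluster have density at most $2Bk(n_j+1)/N\le x_j$. A step therefore removes marks with probability at most $\psi(x_j)$. From the first moment with at most $n_j+1$ marks, at least $n_j/5$ such steps are needed to reach at most $n_{j+1}+1$ marks. By a Chernoff bound, except with exponentially small probability, the number of steps that this takes is at least
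\[
\frac{n_j}{10\,\psi(x_j)}=\frac{N}{40Bk}\cdot\frac{x_j}{\psi(x_j)} .
\]
The sum over $j<J$ exceeds $N/k$. So more than $n_J$ clusters stay marked for $N/k$ steps, and we may take $\beta=2^{-J}\delta/B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
We may assume that $\varepsilon\le1$. Put $\delta_1=\varepsilon/6$, and use the two lemmas with $\delta_1$ in place of $\delta$. Take $A$ from Lemma~\ref{keg}, an integer $B\ge A/\delta_1$, and $\beta$ from Lemma~\ref{survive}. Choose an integer $J>1/\beta$ and put $K=B^J$. Whp both conclusions hold for all $k\le K$ and all $m\le AN$. We claim that then
\begin{equation}\label{unique}
V_K(m)\le C(m)+4\delta_1N\qquad\text{for all }m .
\end{equation}

For $m\ge AN$ this follows from Lemma~\ref{keg} applied at step $0$ with $k=1$. Suppose that (\ref{unique}) fails for some $m<AN$. Since $V_K(m)\le2m$, we have $m>2\delta_1N$. For $k\in\{1,B,\dots,B^{J-1}\}$ put $m_k=m-\lfloor\delta_1N/k\rfloor\ge0$. Then
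\[
V_k(m_k)\ge V_K(m)-2\delta_1N .
\]
If $V_{Bk}(m_k)\ge V_k(m_k)-\delta_1N$, then Lemma~\ref{keg} with $Bk$ in place of $k$ gives $C(m)\ge V_K(m)-4\delta_1N$, contrary to our assumption. Hence the clusters with sizes in $[k,Bk)$ cover at least $\delta_1N$ nodes at step $m_k$. By Lemma~\ref{survive} they cover at least $\beta N$ nodes at step $m$. These $J$ ranges of sizes are disjoint and $J\beta>1$, which is impossible. This proves (\ref{unique}).

For any $h\ge0$ it follows that
\[
C(m+h)\le K+V_K(m+h)\le C(m)+4\delta_1N+2Kh+K .
\]
The theorem follows with $\delta=\delta_1/(2K)$.
\end{proof}

\subsection{Controlling the susceptibility}

To produce a jump we must also prevent the giant cluster from appearing too early. As in the work of Spencer and Wormald \cite{SW}, we do this by following the susceptibility. Let $X$ and $X'$ be the cluster sizes of two independent uniform nodes in the current network, and put $\chi=\E X$ and $M=\E X^2$. Then $C\le\sqrt{N\chi}$. Merging clusters of sizes $a$ and $b$ increases $\chi$ by $2ab/N$ and $M$ by $3ab(a+b)/N$.

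\begin{lemma}\label{chi}
Let $R\ge1$ and $\kappa,H,w>0$. Consider a stretch of at most $T$ steps that starts with $\chi\le R\kappa$ and $M=M_0$. It ends at a stopping time, and at the latest when $\chi$ first exceeds $2R\kappa$. Suppose that each merger is classified as \emph{planned} or \emph{free}, so that the following hold.
\begin{itemize}
\item[\textup{(i)}] All planned mergers together increase $\chi$ by at most $R\kappa/2$ and $M$ by at most $H$.
\item[\textup{(ii)}] In each step, given the past, the merged sizes satisfy
\[
\E[h(a,b);\ \text{free}]\le w\,\E h(X,X')
\]
for every symmetric $h\ge0$. Moreover, $wT\le N/(32R\kappa)$.
\end{itemize}
Then at the end of the stretch
\[
\E M\le2(M_0+H),\qquad \PP(\chi>2R\kappa)\le\frac{17(M_0+H)}{\kappa^{3/2}N^{1/2}} .
\]
\end{lemma}

\begin{proof}
Let $M'$ be $M_0+H$ plus the free increments of $M$ made so far, so that $M\le M'$. The next free increment has conditional mean at most $6w\chi M/N\le12R\kappa wM'/N$. Hence $\E M'\le e^{3/8}(M_0+H)\le2(M_0+H)$ throughout.

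Let $\xi_i$ be the free increment of $\chi$ in step $i$, taken to be $0$ after the end of the stretch. Its conditional mean is at most $2w\chi^2/N\le8R^2\kappa^2w/N$, so these means add up to at most $R\kappa/4$. Since $(\E X^{3/2})^2\le\chi M$, we also have
\[
Q:=\sum_i\E\,\xi_i^{3/2}\le wT\Big(\frac2N\Big)^{3/2}\cdot2R\kappa\cdot2(M_0+H)\le\frac{M_0+H}{N^{1/2}} .
\]
The probability that some $\xi_i$ exceeds $\kappa$ is at most $Q\kappa^{-3/2}$. The sum of the variables $\min(\xi_i,\kappa)$, centred at their conditional means, has variance at most $\kappa^{1/2}Q$. By Chebyshev's inequality it exceeds $R\kappa/4$ with probability at most $16Q\kappa^{-3/2}$. Outside these two events, $\chi\le R\kappa(1+\frac12+\frac14+\frac14)=2R\kappa$.
\end{proof}

\subsection{An explosive rule when the series converges}

We now prove Theorem~\ref{main}(b). The rule lets the classical process run until just below its threshold. It then repeatedly doubles the cluster sizes in a small part of the network, faster than the unchosen random edges can join these clusters together.

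Put $R=120$ and $B=8R$. Let $q\ge2$ be an integer and put $\theta=1/(60q)$. Since $I(x)\to0$ as $x\to0$, we can take $q$ so large that
\begin{equation}\label{qchoice}
2B\,I(\theta^2/B)\le\frac1{128R}.
\end{equation}
For $j\ge0$ define
\[
k_j=2^jq^2,\qquad\kappa_j=\theta k_j,\qquad T_j=\Big\lfloor\frac N{32R\kappa_j}\Big\rfloor .
\]

\paragraph{The initial phase.}
Let $\lambda=1-1/q$. For $\lfloor\lambda N/2\rfloor$ steps the rule adds the first pair. Apart from loops and repeated edges, the result is a subcritical Erd\H{o}s--R\'enyi graph. We use two standard facts about it \cite{ER,JL}. The fraction of nodes in clusters of size $k$ converges in probability to $\rho_k=(\lambda k)^{k-1}e^{-\lambda k}/k!$. Also, $\chi\to(1-\lambda)^{-1}$ and $M\to(1-\lambda)^{-3}$ in probability.

We have $k!\le e\,k^{k+1/2}e^{-k}$ and $\lambda e^{1-\lambda}\ge e^{-1/q^2}$. Hence $\rho_k\ge e^{-3}(2q^2)^{-3/2}$ for $q^2\le k<2q^2$, and the sum of these terms exceeds $1/(57q)$. So whp the initial phase ends with
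\begin{equation}\label{start}
V_{k_0}\ge\theta N,\qquad\chi\le2q=R\kappa_0,\qquad M\le2q^3 .
\end{equation}

\paragraph{The stages.}
Next come stages $j=0,1,\dots$, as long as $k_j\le\theta N/(2B)$. Stage $j$ lasts $T_j$ steps. It \emph{starts well} if $V_{k_j}\ge\theta N$ and $\chi\le R\kappa_j$ at its beginning. After the last stage, or once a stage fails to start well, the rule always adds the first pair. All the stages end by step $t_cN$, where
\[
t_c=\frac\lambda2+\sum_{j\ge0}\frac1{32R\kappa_j}=\frac12-\frac{15}{32q}.
\]

Consider a stage that starts well, and drop the index $j$. At its beginning, let $W$ be the union of all clusters of size at least $2k$ and of as few clusters with sizes in $[k,2k)$ as are needed to make $|W|\ge\theta N$. Every cluster that meets $W$ has size at least $k$. Call it \emph{lagging} if its current size is less than $2k$. The number $n$ of lagging clusters never increases, and it is initially at most $2\theta N/k$.

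Put $n_*=\theta N/(Bk)\ge2$. The \emph{wanted} pairs are defined as follows.
\begin{itemize}
\item If $n>n_*$, they are the pairs that join two different lagging clusters.
\item If $n\le n_*$, they are the pairs that join a lagging cluster to another cluster which meets $W$ and has size at most $Bk$.
\end{itemize}
The rule adds a wanted pair if one is offered, and this merger is planned. Otherwise it adds the first pair, and any resulting merger is free. Every planned merger reduces $n$.

\paragraph{The susceptibility during a stage.}
There are at most $\theta N/k$ planned mergers of the first kind, each adding at most $8k^2/N$ to $\chi$. There are at most $n_*$ of the second kind, each adding at most $4Bk^2/N$. Together they add at most $12\kappa\le R\kappa/2$. They involve only clusters of size at most $Bk$, so they add at most $3Bk\cdot12\kappa\le36Bk^2$ to $M$. Thus Lemma~\ref{chi} applies with $w=1$ and $H=36Bk^2$.

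\paragraph{The lagging clusters disappear.}
Put $u=\kappa/(2BN)$. While $\chi\le2R\kappa$, the wanted pairs have density at least $nu$. Indeed, for $n>n_*$ their density is at least $n(n-1)k^2/N^2\ge nu$. For $n\le n_*$, the clusters larger than $Bk$ cover at most $N\chi/(Bk)\le\theta N/4$ nodes, and $2k\le\theta N/4$. So each of the at least $nk$ lagging nodes has at least $\theta N/2$ wanted partners.

The number of steps until $n=0$ or $\chi>2R\kappa$ is therefore stochastically dominated by a sum of independent geometric variables with success probabilities $\psi(nu)$, $1\le n\le2\theta N/k$. Note that $T\ge N/(64R\kappa)$. By (\ref{qchoice}), the mean of the sum is at most
\[
\frac{I(\theta^2/B)}u\le\frac N{128R\kappa}\le\frac T2 .
\]
Its variance is at most the mean divided by $\psi(u)$. By Chebyshev's inequality, the sum exceeds $T$ with probability at most
\begin{equation}\label{late}
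\frac2{T\psi(u)}\le256RB\,\frac u{\psi(u)} .
\end{equation}

\paragraph{Summing over the stages.}
Call a stage \emph{successful} if it ends with $n=0$ and $\chi\le2R\kappa$. In that case $V_{2k}\ge\theta N$, so the next stage starts well. Let $\mu_j$ be the expectation of $M$ at the beginning of stage $j$, restricted to the event that (\ref{start}) holds and all earlier stages were successful. Lemma~\ref{chi} gives $\mu_{j+1}\le2\mu_j+72Bk_j^2$. Since $k_{j+1}^2=4k_j^2$, it follows that $\mu_j=O(k_j^2)$, uniformly in $j$ and $N$.

By Lemma~\ref{chi} and (\ref{late}), the probability that (\ref{start}) holds and stage $j$ is the first to fail is
\[
O\Big(\sqrt{k_j/N}+\frac{u_j}{\psi(u_j)}\Big),\qquad u_j=\frac{\kappa_j}{2BN}.
\]
Let $\delta\le\theta/(2B)$. Summing with the help of (\ref{dyadic}), we find that all stages with $k_j\le\delta N$ are successful, except with probability
\begin{equation}\label{fail}
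O\big(\sqrt\delta+I(\delta)\big)+o(1).
\end{equation}
In particular, any fixed number of stages are whp successful.

\paragraph{The jump.}
If $t<t_c$, step $\lfloor tN\rfloor$ precedes the end of some fixed stage. So whp $\chi$ is at most a constant, and $C=O(\sqrt N)$. On the other hand, whp $V_{k_j}(\lfloor t_cN\rfloor)\ge\theta N$ for every fixed $j$. Given $t>t_c$ and $\delta>0$, Lemma~\ref{keg} with $k=k_j$ and $j$ large gives $C(\lfloor tN\rfloor)\ge(\theta-\delta)N$ whp.

For the last assertion, take $\delta<\theta/(2B)$ so small that (\ref{fail}) is below $\varepsilon/2$ for large $N$. Call a cluster \emph{large} if it has at least $\delta N$ nodes. Suppose that all stages with $k_j\le\delta N$ are successful. The last of them ends at step $t_cN-O(\log N)$. At that moment large clusters cover at least $\theta N$ nodes, while
\[
C\le\sqrt{N\chi}\le\sqrt{2R\theta\delta}\,N<\theta N .
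\]
So there are at least two large clusters. As long as this remains so, each step merges two of them with probability at least $\varphi(\delta^2)$. At most $1/\delta$ large clusters are ever formed from two clusters that are not large, so there are at most $1/\delta$ such mergers in total. Hence whp only one large cluster remains after at most $\log N$ further steps. In the first step where this happens, the only two large clusters merge, and $C$ grows by at least $\delta N$. This completes the proof of Theorem~\ref{main}. \qed

\subsection{The SDC rule and the product rule}

We now prove Theorem~\ref{natural}. Write $\ell=r+s$, and let $\psi_s$ be the function $\psi$ for this number of choices. Thus
\[
\psi_s(x)\ge\max\{\psi(x),\,1-(1-x)^s\}.
\]
Both rules have the following property: if a crossing pair is offered, the rule merges two clusters whose product is at most that of the pair.

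\paragraph{The stages.}
This time the stages are only a device of the analysis. They are indexed by $k=1,2,4,\dots$, and each ends when its \emph{goal} is reached. For the SDC rule, the goal of stage $k$ is that no cluster be smaller than $2k$. For the product rule, fix $p=1+4\alpha/(1-\alpha)$ and put
\[
\Phi_L=\frac LN\sum_{\text{clusters }S,\ |S|<L}\Big(\frac L{|S|}\Big)^p .
\]
The goal of stage $k$ is then $\Phi_{2k}\le1$. In both cases, stage $k$ starts with at most $N/k$ clusters smaller than $k$, and hence with at most $2N/k$ clusters smaller than $2k$. It ends with at most $N/k$ clusters in all.

Put $R=64$ and $\eta=1/(2R^2)$. A step of stage $k$ is \emph{good} if it merges two clusters whose product is less than $4k^2$, and \emph{slow} otherwise. A good step reduces the number of clusters smaller than $2k$, so there are at most $2N/k$ good steps. We abandon the stage if $\chi$ exceeds $2Rk$, or if $\lfloor\eta N/k\rfloor$ slow steps have been made. A stage thus has at most $T=3N/k$ steps.

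We show by induction that, for $s$ large and independent of $k$, each fixed stage whp reaches its goal without being abandoned. The next stage then starts with $\chi\le R\cdot2k$.

\paragraph{The susceptibility.}
Call a merger planned if its product is at most $16R^2k^2$, and free otherwise. The planned mergers increase $\chi$ by at most
\[
\frac{2N}k\cdot\frac{8k^2}N+\frac{\eta N}k\cdot\frac{32R^2k^2}N=32k=\frac{Rk}2 .
\]
They increase $M$ by at most a constant that depends on $k$.

In a free merger, every offered pair is either not crossing or has product above $16R^2k^2$. By Markov's inequality, a single pair has this property with probability at most
\[
\frac\chi N+\frac{\chi^2}{16R^2k^2}\le\frac12
\]
for large $N$. There are at most $4\ell^2$ choices for the positions of the two joined nodes in the offer, and at least $\ell-2$ offered pairs contain neither position. So condition (ii) of Lemma~\ref{chi} holds with $\kappa=k$ and $w=\E[4\ell^22^{2-\ell}]$, once $s$ is so large that $w\le1/(96R)$.

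By Lemma~\ref{chi}, whp $\chi\le2Rk$ throughout the stage, and $M$ remains bounded in probability from one stage to the next. It remains to show that whp there are at most $3\eta N/(4k)$ slow steps.

\paragraph{Slow steps for the SDC rule.}
Let $n$ be the number of clusters smaller than $2k$. All of them have size at least $k$. While $n>\eta N/(4k)$, the pairs joining two of them have density at least $\eta^2/32$. A step is then slow with probability at most $(1-\eta^2/32)^s$, which is below $\eta/24$ for large $s$. So whp this part of the stage has at most $\eta N/(4k)$ slow steps.

Afterwards, the crossing pairs with an end in one of these $n$ clusters have density at least $nk/(2N)$. When such a pair is offered, the rule reduces $n$. The rest of the stage is therefore dominated by a sum of independent geometric variables with mean
\[
\sum_{1\le n\le\eta N/(4k)}\frac1{\psi_s(nk/(2N))}\le\frac{2N}k\int_0^{\eta/8}\frac{dx}{\psi_s(x)} .
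\]
Since $I(1)<\infty$, dominated convergence shows that the integral tends to $\eta/8$ as $s\to\infty$. So the mean is at most $\eta N/(3k)$ for large $s$. The variance is at most the mean divided by $\psi(k/(2N))$. This is $o(N^2)$, because $x/\psi(x)\le I(x)\to0$ as $x\to0$. Hence whp the rest of the stage takes at most $\eta N/(2k)$ steps, as required.

\paragraph{Slow steps for the product rule.}
By (\ref{psi}) and the assumption on the tail, $\psi_s(x)\ge c_0x^\alpha$ on $[0,1]$, where $c_0>0$ does not depend on $s$. Put $L=2k$, $\Phi=\Phi_L$ and $B=4R$. At the beginning of the stage,
\[
\Phi\le2^{p+1}\Phi_k+2^{p+1}\le2^{p+2}.
\]
No merger increases $\Phi$. A merger whose smaller cluster has size $i<L$ decreases it by at least $(L/N)(L/i)^p$, since the new cluster contributes no more than the larger of the two old ones did.

For $x\in\{1,\frac12,\frac14,\dots\}$, let the \emph{shell} $x$ consist of the clusters with sizes in $[xL/2,xL)$. If it covers a fraction $y$ of the nodes, it contributes at most $y(2/x)^{p+1}$ to $\Phi$. The sum of $x^{1/2}$ over all shells is less than $4$. So while $\Phi>1$, some shell contributes at least $x^{1/2}/4$, and for this shell
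\begin{equation}\label{shell}
y\ge2^{-p-3}x^{p+3/2}.
\end{equation}
Before each step, fix such a shell. We distinguish two cases, according to a constant $x_0<1/B$ chosen below.

\smallskip
\emph{Case $x<x_0$.} Clusters larger than $Bk$ cover at most half of the nodes, because $\chi\le2Rk$. Consider the crossing pairs with one end in the shell and the other in a cluster of size at most $Bk$. They form a set $\mathcal Q$ of density at least $y/4$, and their products are at most $z=BxL^2$. Let $U$ be the density of all crossing pairs with product at most $z$, and put $v=x^{2/(1-\alpha)}$.

Suppose first that $\psi_s(U)\ge c_0v^\alpha/2$. With at least this probability, the rule merges two clusters whose product is at most $z$. The smaller one has size at most $L\sqrt{Bx}<L$. By the choice of $p$, the expected decrease of $\Phi$ is at least
\[
\frac LN\,(Bx)^{-p/2}\cdot\frac{c_0}2\,x^{2\alpha/(1-\alpha)}=\frac LN\cdot\frac{c_0}2\,B^{-p/2}x^{-1/2}.
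\]

Suppose instead that $\psi_s(U)<c_0v^\alpha/2$. Since $\psi_s(v)\ge c_0v^\alpha$, we have $U<v$, and concavity gives
\[
\psi_s'(U)\ge\frac{\psi_s(v)-\psi_s(U)}{v-U}\ge\frac{c_0}2\,v^{\alpha-1}=\frac{c_0}2\,x^{-2}.
\]
Consider the event that exactly one offered pair is crossing with product at most $z$, and that this pair lies in $\mathcal Q$. Its probability is at least
\[
\frac y4\,\E[\ell(1-U)^{\ell-1}]=\frac y4\,\psi_s'(U).
\]
On this event the rule adds that pair, and $\Phi$ decreases by at least $(L/N)x^{-p}$. By (\ref{shell}), the expected decrease is at least $(L/N)\,c_02^{-p-6}x^{-1/2}$.

In either situation the expected decrease is at least $c_1x_0^{-1/2}L/N$, where $c_1>0$ does not depend on $x_0$, $s$, $k$ or $N$. For fixed $k$ each step changes $\Phi$ by $O(1/N)$, and the total decrease is at most $2^{p+2}$. By Azuma's inequality, whp the number of steps that fall in this case is at most
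\[
(2^{p+2}+1)\,\frac{x_0^{1/2}N}{c_1L}.
\]
We fix $x_0$ so small that this is at most $\eta N/(2k)$.

\smallskip
\emph{Case $x\ge x_0$.} Now $y\ge y_0:=2^{-p-3}x_0^{p+3/2}$. The crossing pairs inside the shell have density at least $y_0^2/2$, and their products are less than $4k^2$. So the step is slow with probability at most $(1-y_0^2/2)^s$, which is below $\eta/24$ for large $s$. Whp this case gives at most $\eta N/(4k)$ slow steps.

\smallskip
The two cases together give the required bound, and the induction is complete.

\paragraph{The jump.}
Fix $k$. Whp stage $k$ ends with $\chi\le2Rk$ and with at most $N/k$ clusters, so it ends no earlier than step $(1-1/k)N$. Given $t<1$, take the power of two $k$ with $1\le k(1-t)<2$. This gives $\chi(\lfloor tN\rfloor)\le256/(1-t)$, and hence $C(\lfloor tN\rfloor)=O(\sqrt N)$.

A step fails to merge two clusters only if the first pair is not crossing, which has probability $\chi/N$. So whp there are only $o(N)$ such steps up to the end of any fixed stage. At time $t<1$ there are thus $(1-t+o(1))N$ clusters, and the lower bound on $\chi$ follows from the Cauchy--Schwarz inequality.

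It also follows that stage $k$ ends by step $N+o(N)$. At that moment the clusters smaller than $\sqrt k$ cover at most $N/\sqrt k$ nodes. Given $t>1$ and $\delta>0$, take $k$ large and apply Lemma~\ref{keg} to the clusters of size at least $\lceil\sqrt k\,\rceil$. This gives $C(\lfloor tN\rfloor)\ge(1-2\delta)N$ whp, and Theorem~\ref{natural} is proved. \qed

\section{Other Consequences}

The extra candidates in Theorem~\ref{natural} cannot simply be omitted, because these two rules cannot jump before $t=1$.

\begin{proposition}\label{early}
For any law of $r$, the product rule and the SDC rule satisfy the conclusion of Theorem~\ref{main}\textup{(a)} for all $m\le(1-\varepsilon)N$. In particular, if $\PP(r=1)>1/2$, their giant cluster emerges continuously, however heavy the tail of $r$ is.
\end{proposition}

\begin{proof}
Up to step $(1-\varepsilon)N$ there are at least $\varepsilon N$ clusters, and at least $\varepsilon N/2$ of them have size at most $2/\varepsilon$. The crossing pairs between these have density at least $u=\varepsilon^2/8$. If such a pair is offered, the added edge does not touch any cluster larger than $4/\varepsilon^2$.

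Take $k_0>4/\varepsilon^2$. In the proof of Lemma~\ref{survive} with $k\ge k_0$, a step now removes marks with probability at most
\[
x_j\,\E[r(1-u)^{r-1}]\le x_j/u .
\]
So that proof applies in this range of steps, with $x/u$ in place of $\psi(x)$. The proof of Theorem~\ref{main}(a) then goes through with the scales $k=k_0B^i$.

Finally, the steps with $r=1$ add uniform random edges. These alone create a giant cluster at every time $t>1/(2\PP(r=1))$, and this bound is less than $1$ when $\PP(r=1)>1/2$.
\end{proof}

The results also bear on the search for a numerical criterion raised in \cite{BGMK}. Take an explosive process from Theorem~\ref{natural} and replace $r$ by $\min(r,r_{\max})$. The new process is continuous by Theorem~\ref{main}(a). Yet the two can be coupled to agree during their first $2N$ steps with probability at least $1-2N\,\PP(r>r_{\max})$. For any bound on the system size, this probability can be made as close to $1$ as we wish. Within this family of models, therefore, observations of systems of bounded size cannot reliably decide the order of the transition.

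Table~\ref{tab} collects the results for the most common tails.

\begin{table}[h]
\centering
\small
\begin{tabular}{|l|c|c|c|}
\hline
Tail $\PP(r\ge x)$ & Explosive rule & SDC rule, large $s$ & Product rule, large $s$\\
\hline
any with a finite mean & none & continuous & continuous\\
$\sim c/x$ & none & continuous & continuous\\
$\sim c(\ln x)^\gamma/x$, $\gamma>0$ & exists & jump from $0$ to $1$ & open\\
$\sim cx^{-\alpha}$, $0<\alpha<1$ & exists & jump from $0$ to $1$ & jump from $0$ to $1$\\
\hline
\end{tabular}
\caption{The order of the transition for different laws of the number of choices. The last two columns refer to $r+s$ choices.}
\label{tab}
\end{table}

\section{Conclusions}

Explosive percolation is possible with a number of choices that is finite in every step and has the same law for every system size. It is possible exactly when the series (\ref{crit}) converges. The continuity theorem of Riordan and Warnke extends to all other laws, so it cannot be extended further within this family. With enough extra candidates, the SDC rule attains the criterion exactly, and the product rule attains it among power laws.

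Two questions remain. We do not know whether the product rule can be explosive for every law that satisfies (\ref{crit}), since our proof needs a power-law lower bound on the tail. We have also not determined the smallest number $s$ of extra candidates that makes either rule explosive for a given law.

\end{document}
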